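# Delay parity selects the mechanism of cluster formation: exact results for arbitrary networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of weakly coupled logistic maps associate odd delays with self-organized clusters and even delays with driven clusters. We prove this parity law for period-two states on arbitrary networks, with arbitrary delays on the links. The ideal state selected by the parities is stable for all delays when the coupling satisfies $0.1603\ldots<\varepsilon<(4-\sqrt6)/8$, and both endpoints are sharp. The ideal state of the opposite type is always unstable there. For $\varepsilon\le1/5$ and delays above a threshold logarithmic in the network size, every node of every stable period-two state has more than a fraction $1/(10\varepsilon)$ of its links of the selected type. At intermediate coupling we find stable states that obey the reversed law. Finally, we bound the mean conditional Lyapunov exponent by $\ln[2(1-\varepsilon)]$, and show that driven clusters on complete bipartite networks are locally attracting for every homogeneous delay when $\varepsilon\ge0.656$.

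PACS numbers: 05.45.Xt, 05.45.Ra

---

Chaotic units that interact through a network often divide into synchronized clusters, and a basic question is how these clusters relate to the wiring. Two mechanisms are known [1]. In self-organized (SO) synchronization most links lie inside the clusters, and in driven (D) synchronization most links run between them. Transmission delays, which are present in any extended system, can strongly alter synchronization [2].

Singh, Jalan and Kurths [3] found that a delay can exchange the two mechanisms. Their simulations of logistic maps gave SO clusters for odd delays at couplings $0.13\lesssim\varepsilon\lesssim0.2$, and D clusters for even delays at $0.16\lesssim\varepsilon\lesssim0.25$. Delayed complete bipartite networks gave D clusters for $\varepsilon\gtrsim0.4$. The parity effect was later observed for heterogeneous delays [4]. Both papers point out that a period-two orbit senses only the parity of a delay. This does not determine which clusters are stable, or for which couplings.

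The closest stability analysis is that of Jalan, Amritkar and Hu [5], who treat undelayed globally coupled and complete bipartite networks. For three nodes they obtain the driven period-two orbit and a stability range of about $0.16$ to $0.2$. Delayed period-two states of particular arrays have been examined through numerically computed multipliers [6,7]. General stability theories cover fixed points [8], synchronization in the long-delay limit [9] and phase-locked oscillators [10]. We are not aware of an earlier proof of the parity law.

In this paper we prove the law for period-two states, with no restriction on topology, together with a converse that constrains the neighborhood of every node. We then show how the law reverses at intermediate coupling, and we lower the coupling at which driven bipartite clusters are guaranteed to be stable. No simulations are used.

Take a connected undirected network with $N\ge2$ nodes, $N_c$ links and no self-links. Let $A$ be its adjacency matrix, $k_i$ its degrees, and $P_{ij}=A_{ij}/k_i$. The variables $x_i\in[0,1]$ obey

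$$x_i(t+1)=(1-\varepsilon)f(x_i(t))+\varepsilon\sum_jP_{ij}f(x_j(t-\tau_{ij})),\tag{1}$$

with $f(x)=4x(1-x)$, $0<\varepsilon<1$, and integer delays $\tau_{ij}=\tau_{ji}\ge0$ ranging from $\tau_{\min}$ to $\tau_{\max}$. The homogeneous case $\tau_{ij}=\tau$ is the model of Ref. [3]. In the variable $y=8x-4$,

$$y_i(t+1)=4-\tfrac12\Big[(1-\varepsilon)y_i(t)^2+\varepsilon\sum_jP_{ij}\,y_j(t-\tau_{ij})^2\Big].\tag{2}$$

In a *period-two state* each $y_i$ alternates between two values $H_i>L_i$. Define $\sigma_i=\pm1$ so that node $i$ is high when $\sigma_i(-1)^t=1$. Nodes with equal $\sigma_i$ have simultaneous minima, so the *pattern* $\sigma$ specifies the phase synchronized clusters. The fractions of links inside and between clusters are denoted by $f_{intra}$ and $f_{inter}$ [1].

Call a link *matched* if

$$c_{ij}\equiv(-1)^{\tau_{ij}+1}\sigma_i\sigma_j=+1 .\tag{3}$$

A link of odd delay is matched when it lies inside a cluster. A link of even delay is matched when it joins different clusters. Let $r_i$ be the fraction of the links of node $i$ that are matched. The degree-weighted mean of $r_i$ is $f_{intra}$ if all delays are odd, and $f_{inter}$ if all are even.

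A matched link delivers a high value when the receiving node is about to become high. Writing $\sum^+$ and $\sum^-$ for sums over matched and unmatched links, a period-two state therefore satisfies

$$H_i=4-\tfrac12\Big[(1-\varepsilon)L_i^2+\varepsilon{\sum}^+P_{ij}H_j^2+\varepsilon{\sum}^-P_{ij}L_j^2\Big]\tag{4}$$

and the same equation with $H\leftrightarrow L$. This trade between phases and delays is an instance of the time-shift transformation of Ref. [11].

Consider a perturbation equal to $z^t\alpha_i$ when node $i$ is high and to $z^t\beta_i$ when it is low. Linearizing Eq. (2) gives

$$z\alpha_i=-(1-\varepsilon)L_i\beta_i-\varepsilon{\sum}^+P_{ij}z^{-\tau_{ij}}H_j\alpha_j-\varepsilon{\sum}^-P_{ij}z^{-\tau_{ij}}L_j\beta_j\tag{5}$$

and the same equation with $(H,\alpha)\leftrightarrow(L,\beta)$. The nonzero Floquet multipliers are the numbers $z^2$ for which a nontrivial solution exists. A state is *stable* if all of them have $|z|<1$, and *unstable* if one has $|z|>1$.

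Suppose that $\varepsilon r_i$ has the same value $\kappa\in(0,1/4)$ at all nodes. Adding and subtracting the two equations (4) yields the solution $H_i=p$, $L_i=q$, where

$$p,q=s\pm\sqrt{8-2s-s^2},\qquad s=\frac1{1-2\kappa}.\tag{6}$$

It satisfies $|q|<p<4$, $\kappa(p+q)=s-1$ and $pq=2s^2+2s-8$. For $\kappa=\varepsilon$ these are the periodic points of Ref. [5].

We begin with weak coupling. Let $s_1\approx1.472$ be the root of $s^4-s^2+s=4$ in $(1,2)$, and set

$$\varepsilon_1=\frac{1-1/s_1}{2}\approx0.1603,\qquad \varepsilon_2=\frac{4-\sqrt6}{8}\approx0.1938 .$$

**Result 1.** *Let all links be matched, and consider the state (6) with $\kappa=\varepsilon<1/4$. If $\varepsilon_1<\varepsilon<\varepsilon_2$, it is stable, whatever the network and the delays. If $\varepsilon\notin[\varepsilon_1,\varepsilon_2]$, it is unstable on every network for all sufficiently long homogeneous delays.*

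**Result 2.** *Let $\varepsilon\le1/5$.*

*(a) For any network and any delays, a period-two state with no matched link is unstable.*

*(b) If $\tau_{\min}\ge1+9\ln[N(\tau_{\max}+1)]$, every stable period-two state satisfies*

$$r_i>\frac1{10\,\varepsilon}\ge\frac12\qquad\text{at every node } i.\tag{7}$$

For a homogeneous delay $\tau\ge0$ and $\varepsilon_1<\varepsilon<\varepsilon_2$, Results 1 and 2(a) give an exact parity law:

- A stable period-two state with $f_{intra}=1$ exists if and only if $\tau$ is odd.
- A stable period-two state with $f_{inter}=1$ exists if and only if $\tau$ is even and the network is bipartite.

Result 2(b) covers all other patterns, with no assumption on the amplitudes $H_i,L_i$. Long odd delays admit only dominant SO period-two states, and long even delays admit only dominant D ones. In particular, Eq. (7) holds for any period-two state that remains stable for all homogeneous delays of one parity.

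For mixed parities, Harary's balance theorem [12] says that link signs can be written as $\sigma_i\sigma_j$ exactly when their product around every cycle is positive. Result 1 therefore applies exactly when every cycle contains an even number of links of even delay.

*Proof of Result 1.* Put $Q_{ij}=P_{ij}z^{-\tau_{ij}-1}$. Equations (5) become

$$(I+\varepsilon pQ)\alpha=-(1-\varepsilon)q\,\beta/z,\qquad (I+\varepsilon qQ)\beta=-(1-\varepsilon)p\,\alpha/z .$$

The blocks commute, even for unequal delays. Hence a nontrivial solution exists exactly when some eigenvalue $\zeta$ of $Q$ satisfies

$$z^2R(\zeta)=m,\qquad R(\zeta)=(1+\varepsilon p\zeta)(1+\varepsilon q\zeta),\quad m=(1-\varepsilon)^2pq.\tag{8}$$

For $|z|\ge1$ the absolute row sums of $Q$ are at most one, so $|\zeta|\le1$.

Since $\varepsilon|q|<\varepsilon p<1$, the polynomial $R$ has no zero in the closed unit disc, and $|R|$ attains its minimum on the circle $\zeta=e^{i\phi}$. There $\ln|R|^2$ is a sum of logarithms of affine functions of $\cos\phi$. It is thus concave in $\cos\phi$, and the minimum is at $\zeta=\pm1$. As $R(1)-R(-1)=2\varepsilon(p+q)>0$, the minimum is $R(-1)$. The state is therefore stable whenever

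$$R(-1)=2-s+\varepsilon^2pq>(1-\varepsilon)^2|pq| .\tag{9}$$

For $pq\ge0$, that is $s\ge(\sqrt{17}-1)/2$, condition (9) reads $2-s>pq/s$, or $3s^2<8$. For $pq<0$ we use $\varepsilon^2+(1-\varepsilon)^2=(1+s^{-2})/2$, and it reads $s^4-s^2+s>4$. So (9) holds exactly for $\varepsilon_1<\varepsilon<\varepsilon_2$.

Outside $[\varepsilon_1,\varepsilon_2]$ we have $R(-1)<|m|$. For a homogeneous delay put $n=\tau+1$. The constant vector gives the eigenvalue $\zeta=z^{-n}$, so we need a root of $z^2R(z^{-n})=m$ with $|z|>1$. We use the two scalings familiar from long-delay theory [9,13].

If $|m|>1$, then $z^2R(z^{-n})\to z^2$ locally uniformly in $|z|>1$. Hurwitz's theorem gives a root near $\sqrt m$ for all large $n$.

If $|m|\le1$, note that $|R|<|m|$ near $\zeta=-1$, while $|R|>1$ for small $\zeta>0$. The punctured unit disc is connected, so $|R(e^{-u_0})|=|m|$ for some $u_0$ with $\operatorname{Re}u_0>0$. Choose $z_0$ on the unit circle with $z_0^2R(e^{-u_0})=m$, and $n$th roots of unity $\omega_n\to z_0$. With $z=\omega_ne^{u/n}$, the function $z^2R(z^{-n})-m$ converges locally uniformly in $u$ to the nonconstant function $z_0^2R(e^{-u})-m$. Hurwitz's theorem gives a root $u$ near $u_0$ for all large $n$, and this root has $|z|>1$. ∎

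*Proof of Result 2.* We first derive relations valid for every period-two state with $\varepsilon\le1/5$. Let $h>l$ be the two values of $x_i$. Equation (1) gives $h>l\ge3.2\,h(1-h)$. Hence $h>11/16$ and $l\ge2.2(1-h)$. It follows that $h+l>1$ when $h<1$. This also holds when $h=1$, which forces $l=1/2$. Thus

$$H_i>3/2,\qquad S_i\equiv(H_i+L_i)/2>0 .$$

Define $v_i=(H_i^2+L_i^2)/2$, $W_i=(H_i^2-L_i^2)/2>0$ and $D_i=H_iL_i$. These obey

$$2S_i^2=v_i+D_i,\qquad W_i^2=v_i^2-D_i^2,\qquad H_i-L_i=W_i/S_i .$$

The sum and the difference of Eqs. (4) are

$$2S_i+(1-\varepsilon)v_i+\varepsilon\sum_jP_{ij}v_j=8,\tag{10}$$

$$\varepsilon\sum_jP_{ij}c_{ij}W_j=W_i\,(1-\varepsilon-1/S_i).\tag{11}$$

(a) If all $c_{ij}=-1$, Eq. (11) gives $S_i<1/(1-\varepsilon)\le5/4$, and so $L_i<1$. With $M=(1-\varepsilon)I+\varepsilon P$ and componentwise squares, Eqs. (4) read $H=4-ML^2/2$ and $L=4-MH^2/2$. One solution is the two-cycle of the uncoupled map, $H_*=1+\sqrt5$, $L_*=1-\sqrt5$. Subtracting it gives

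$$H-H_*=-\tfrac12M(L^2-L_*^2),\qquad L-L_*=-\tfrac12M(H^2-H_*^2).$$

Pair the first equation with $H^2-H_*^2$ and the second with $L^2-L_*^2$, using weights $k_i$. Since $k_iM_{ij}$ is symmetric, the right sides agree, and

$$\sum_ik_i(H_i+H_*)(H_i-H_*)^2=\sum_ik_i(L_i+L_*)(L_i-L_*)^2 .$$

Here $H_i+H_*>0>L_i+L_*$, so both sides vanish. The uncoupled two-cycle is thus the only such state.

For this state $H_*L_*=-4$, and Eqs. (5) have a nontrivial solution when $\det[I+4z^{-2}B_1(z)^2]=0$, where

$$B_\vartheta(z)_{ij}=(1-\varepsilon)\delta_{ij}+\vartheta\,\varepsilon P_{ij}z^{-\tau_{ij}} .$$

For $|z|=1$ and $0\le\vartheta\le1$, all eigenvalues of $B_\vartheta$ have modulus at least $1-2\varepsilon>1/2$. Hence $\det[I+4z^{-2}B_\vartheta^2]$, a polynomial in $1/z$ with constant term one, has no zero on the unit circle. By the argument principle, its number of zeros with $|z|>1$ is independent of $\vartheta$. At $\vartheta=0$ it has zeros of modulus $2(1-\varepsilon)>1$. The state is therefore unstable.

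(b) We first show that stability limits the multiplier $m_i=(1-\varepsilon)^2D_i$ of each node taken alone. This is a finite-delay version of the role played by instantaneous Lyapunov exponents in Ref. [13].

Let $J$ be the two-step Jacobian on the space of histories, which has dimension $N(\tau_{\max}+1)$. The trace of $J^k$ is a sum over closed walks of duration $2k$. A closed walk that uses a link must cross links at least twice, and each crossing takes at least $\tau_{\min}+1$ steps. For $k\le\tau_{\min}$ only walks that stay at one node contribute, so

$$\operatorname{tr}J^k=\sum_im_i^k .$$

Stability gives $|\operatorname{tr}J^k|\le N(\tau_{\max}+1)$. Take for $k$ whichever of $\tau_{\min}-1$ and $\tau_{\min}$ is even. Then $|m_i|\le e^{1/9}<1.12$, and so

$$|D_i|\le1.12/0.64=7/4\qquad\text{for all } i.\tag{12}$$

Next we claim that $4.25\le v_i\le5.55$. Otherwise $\eta=\max(v_{\max}-5.55,\;4.25-v_{\min})$ is positive, and $v_{\max}-v_{\min}\le1.3+2\eta$. If $\eta=v_{\max}-5.55$, Eqs. (10) and (12) at the maximizing node give

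$$8\ge\sqrt{7.6}+5.55+\eta-(1.3+2\eta)/5>8.04 .$$

If $\eta=4.25-v_{\min}$, they give at the minimizing node

$$8\le\sqrt{12}+4.25-\eta+(1.3+2\eta)/5<7.98 .$$

Both are contradictions, which proves the claim. Since $W_i^2\ge4.25^2-1.75^2=15$, we obtain $3.87\le W_i\le5.55$.

Equation (10) and $v_i\le2S_i^2+7/4$ now imply

$$8\le2S_i+0.8\,v_i+0.2\times5.55\le1.6\,S_i^2+2S_i+2.51 .$$

Hence $S_i>1.325$ and $1-1/S_i>0.245$. Inserting these bounds in Eq. (11) gives

$$\varepsilon\,[\,5.55\,r_i-3.87(1-r_i)\,]>3.87\,(0.245-\varepsilon).$$

Thus $9.42\,\varepsilon r_i>0.948$, which proves Eq. (7). ∎

We turn to patterns in which only some links are matched, and allow any coupling. Equation (7) suggests that the controlling quantity is the product $\varepsilon r_i$. Its value alone can indeed guarantee stability.

**Result 3.** *For any network, delays and coupling, a stable period-two state with a prescribed pattern $\sigma$ exists in each of the following cases.*

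*(a) $\varepsilon r_i=\kappa$ for all $i$, with $1/6\le\kappa<\varepsilon_2$.*

*(b) $0.175\le\varepsilon r_i\le0.183$ for all $i$. In this case the state attracts every history with $3.06\le y_i\le3.181$ at the high times of node $i$ and $|y_i|\le0.18$ at its low times.*

At weak coupling this gives SO states with more than one cluster. Take $\varepsilon=0.183$, odd delays, and a network of $g$ modules in which every node has at least 96% of its links in its own module. All $2^g$ assignments of phases to the modules are then stable.

At intermediate coupling the law reverses. The states of Result 3 have a fraction of about $0.18/\varepsilon$ of matched links, which is a minority for $\varepsilon\ge2\varepsilon_2\approx0.388$. They are then dominant D for odd delays and dominant SO for even delays. So some restriction on $\varepsilon$ is necessary for the majority rule of Result 2(b).

As an example, take the ring of degree four used in Ref. [3], with $N\ge8$ divisible by four and the repeating pattern $++--$. Three of the four neighbors of each node lie in the other cluster, so $f_{inter}=3/4$. By Result 3(a), this one driven pattern is stable

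- for all even delays when $2/9\le\varepsilon\le0.258$;
- for all odd delays when $2/3\le\varepsilon\le0.775$.

This is consistent with the appearance of D clusters for odd delays at intermediate coupling in Ref. [3].

*Proof of Result 3.* We use maximum-norm estimates, whose insensitivity to delays is well known [14].

(a) Take the state (6). For $|z|\ge1$, Eqs. (5) give

$$(1-\kappa p)\|\alpha\|_\infty\le(1-\kappa)|q|\,\|\beta\|_\infty,\qquad(1-\kappa|q|)\|\beta\|_\infty\le(1-\kappa)p\,\|\alpha\|_\infty .$$

These force $\alpha=\beta=0$ provided

$$(1-\kappa p)(1-\kappa|q|)-(1-\kappa)^2p|q|>0 .\tag{13}$$

For $q\ge0$ this is condition (9) with $\kappa$ in place of $\varepsilon$, so it holds. For $q<0$, the formula for $pq$ gives $\kappa<0.18$. Also $s\ge3/2$, whence $p-q\le\sqrt{11}$ and $|pq|\le1/2$. The left side of (13) then equals

$$1-\kappa(p-q)-|pq|/s\;\ge\;1-0.18\sqrt{11}-1/3>0 .$$

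(b) Put $\kappa_i=\varepsilon r_i$. In Eq. (2), a new high value gives total weight $\kappa_i$ to earlier high values and $1-\kappa_i$ to earlier low values. For a new low value these weights are exchanged. If the history lies in the stated box, the new values satisfy

$$\begin{aligned}
y_{\rm high}&\le4-\tfrac12(0.175\times3.06^2)<3.181,\\
y_{\rm high}&\ge4-\tfrac12(0.183\times3.181^2+0.817\times0.18^2)>3.06,\\
y_{\rm low}&\le4-\tfrac12(0.817\times3.06^2)<0.18,\\
y_{\rm low}&\ge4-\tfrac12(0.825\times3.181^2+0.175\times0.18^2)>-0.18 .
\end{aligned}$$

So the box is invariant. Let $\rho$ be the distance between two histories in the box, defined as the maximum of all $|\delta y_{\rm high}|$ and $|\delta y_{\rm low}|/2.75$. The terms $y^2/2$ then differ by at most $3.181\rho$ at high times and $0.495\rho$ at low times. The new differences obey

$$\begin{aligned}
|\delta y_{\rm high}|&\le(0.183\times3.181+0.817\times0.495)\,\rho\le0.99\rho,\\
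|\delta y_{\rm low}|/2.75&\le(0.825\times3.181+0.175\times0.495)\,\rho/2.75\le0.99\rho .
\end{aligned}$$

The distance never grows, and it shrinks by a factor $0.99$ every $\tau_{\max}+1$ steps. A power of the two-step map is therefore a contraction of the box, and its unique fixed point is the required state. The same estimates apply to tangent vectors, so the state is stable. ∎

Finally we consider driven clusters whose motion may be chaotic. On a complete bipartite network with a homogeneous delay, two nodes on the same side receive the same input. The coupling terms cancel in their difference [3,5]:

$$x_i(t+1)-x_j(t+1)=4(1-\varepsilon)\,[1-x_i(t)-x_j(t)]\,[x_i(t)-x_j(t)].\tag{14}$$

The Lyapunov function $(x_i-x_j)^2$ thus proves synchronization from all initial conditions for $\varepsilon>3/4$. Below this value one must control the conditional exponents

$$\Lambda_i(T)=\frac1T\sum_{t=0}^{T-1}\ln|(1-\varepsilon)f'(x_i(t))| .$$

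Reference [5] explains the threshold $1/2$ seen without delay by supposing that the average of $\ln|f'|$ does not exceed its uncoupled value $\ln2$. We prove this for the network average. Call an initial history *regular* if it avoids the values $0$, $1/2$ and $1$.

**Result 4.** *(a) For any network, any delays and any regular history, there is a constant $C$ such that, for all $T\ge1$,*

$$\sum_i\frac{k_i}{2N_c}\Lambda_i(T)\le\ln[2(1-\varepsilon)]+\frac CT .\tag{15}$$

*(b) Take a complete bipartite network with any homogeneous delay $\tau$. Let $d(t)$ be the largest difference between two nodes on the same side, and suppose that*

$$\theta_0\equiv[16(1-\varepsilon)^3/\varepsilon]^{1/4}<\theta<1 .$$

*Then every regular history in which each side is synchronized has a neighborhood on which $d(t)\le C\theta^t\,d(0)$ for all $t\ge0$, with a constant $C$. The condition $\theta_0<1$ holds for all $\varepsilon\ge0.656$.*

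The fixed point $x_i=3/4$ has $\Lambda_i=\ln[2(1-\varepsilon)]$. Hence (a) is sharp, and the conclusion of (b) fails for $\varepsilon<1/2$ whenever a side has more than one node. The robustness seen numerically down to $\varepsilon\approx0.4$ [3] therefore cannot hold along all driven trajectories.

*Proof of Result 4.* (a) If some $x_i(t)=1/2$ with $t<T$, the left side of (15) is $-\infty$. Otherwise all values stay in $(0,1)$ up to time $T$. The function $\gamma=\ln f$ is concave and nonpositive. The identity $f(f(x))=f(x)f'(x)^2/4$ gives

$$G(x)\equiv\gamma(f(x))=\gamma(x)+2\ln|f'(x)/2|\le0 .$$

Jensen's inequality applied to Eq. (1) yields

$$\gamma(x_i(t+1))\ge(1-\varepsilon)G(x_i(t))+\varepsilon\sum_jP_{ij}G(x_j(t-\tau_{ij})).$$

Multiply by $\pi_i=k_i/2N_c$ and sum over $i$ and $0\le t<T$. We have $\sum_i\pi_iP_{ij}=\pi_j$. Since $G\le0$, each delayed sum may be extended to all times from $-\tau_{\max}$ to $T-1$. The terms $\gamma$ then telescope, leaving

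$$2\sum_{t=0}^{T-1}\sum_i\pi_i\ln\Big|\frac{f'(x_i(t))}2\Big|\le-\sum_i\pi_i\Big[\gamma(x_i(0))+\varepsilon\sum_{t=-\tau_{\max}}^{-1}G(x_i(t))\Big].$$

The right side is finite for a regular history, which proves (15).

(b) For the sides $a=1,2$, let $X_a$ and $F_a$ be the means of $x$ and of $f(x)$. Let $d_a$ be the range of $x$, and $Z_a$ the maximum of $(1-2x)^2$, on side $a$. Equations (1) and (14) give

$$X_1(t+1)=(1-\varepsilon)F_1(t)+\varepsilon F_2(t-\tau),\qquad d_1(t+1)\le4(1-\varepsilon)\sqrt{Z_1(t)}\,d_1(t),\tag{16}$$

and the same with $1\leftrightarrow2$.

Fix $\eta>0$. There is a $\delta>0$ such that $d_a\le\delta$ implies

$$F_a\ge4e^{-\eta}X_a(1-X_a),\qquad1-F_a\ge e^{-\eta}Z_a^{1+\eta}.\tag{17}$$

For the first inequality, note that $F_a=f(X_a)-4\,\mathrm{Var}_a(x)$ and

$$\mathrm{Var}_a(x)\le(\max x-X_a)(X_a-\min x)\le2d_aX_a(1-X_a).$$

For the second, $1-F_a$ is the mean of $(1-2x)^2$, so it is at least $Z_a/N$. This suffices when $Z_a^\eta\le1/N$. Otherwise $Z_a>N^{-1/\eta}$, and the bound $1-F_a\ge(\sqrt{Z_a}-2\delta)^2$ suffices for small $\delta$.

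Assume that $d(t)\le\delta$ for $0\le t<T$. All products below run over this range. The constants $C_1,\dots,C_4$ do not depend on $T$ and are uniform near the given regular history. The weighted arithmetic-geometric mean inequality and Eq. (16) give

$$(X_1X_2)(t+1)\ge[(F_1F_2)(t)]^{1-\varepsilon}\,[(F_1F_2)(t-\tau)]^{\varepsilon}.$$

Since $F_a\le1$, it follows that $\prod(F_1F_2)(t)\le C_1\prod(X_1X_2)(t+1)$. Inserting (17) and canceling the factors $X_1X_2$, we get

$$\prod(1-X_1)(1-X_2)\le C_2\,(e^{2\eta}/16)^T .\tag{18}$$

If a factor to be canceled is zero, consider the first time at which some $X_a$ vanishes. By (16) and (17), $X_a=1$ one step earlier, so (18) holds trivially.

Equation (16) also gives

$$1-X_1(t+1)\ge(1-\varepsilon)[1-F_1(t)],\qquad1-X_2(t+1)\ge\varepsilon\,[1-F_1(t-\tau)] .$$

Both lower bounds involve side 1 only. Insert them in (18), complete the products with factors $1-F_1\le1$, and use (17). The result is

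$$\prod Z_1^{\,2+2\eta}\le C_3\Big[\frac{e^{4\eta}}{16\varepsilon(1-\varepsilon)}\Big]^T .$$

The same bound holds for side 2. By Eq. (16),

$$d(T)\le C_4\,\theta_\eta^{\,T}d(0),\qquad\theta_\eta=4(1-\varepsilon)\Big[\frac{e^{4\eta}}{16\varepsilon(1-\varepsilon)}\Big]^{1/(4+4\eta)} .$$

As $\eta\to0$ we have $\theta_\eta\to\theta_0$, so we may choose $\eta$ with $\theta_\eta\le\theta$. Shrink the neighborhood until $\max(1,C_4)\,d(0)\le\delta$. The assumption $d\le\delta$ then extends to time $T$, and induction on $T$ completes the proof. ∎

To summarize, the parity of the delays decides which links are matched, and the product $\varepsilon r_i$ controls which period-two patterns are stable. A value near $0.18$ is sufficient on every network and for all delays. A value above $0.1$ is necessary at weak coupling and long delay. Weak coupling thus demands a majority of matched links, which is the parity law observed in Ref. [3]. Intermediate coupling can work with a minority, which reverses it.

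Several questions remain open. Results 1–3 concern period-two states. They do not describe the quasi-periodic and chaotic clusters also seen in simulations, nor do they show that random initial conditions reach the states found here. For short delays, Eq. (7) is proved only for states that satisfy Eq. (12). The optimal delay-independent threshold in Result 4(b) lies between $1/2$ and $0.656$, and its value is not determined here.

---

[1] S. Jalan and R. E. Amritkar, Phys. Rev. Lett. **90**, 014101 (2003).

[2] F. M. Atay, J. Jost, and A. Wende, Phys. Rev. Lett. **92**, 144101 (2004).

[3] A. Singh, S. Jalan, and J. Kurths, Phys. Rev. E **87**, 030902(R) (2013); arXiv:1206.2757.

[4] S. Jalan and A. Singh, *Impact of heterogeneous delays on cluster synchronization*, arXiv:1403.2202.

[5] S. Jalan, R. E. Amritkar, and C.-K. Hu, *Synchronized clusters in coupled map networks: Stability analysis*, arXiv:nlin/0307037.

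[6] A. C. Martí and C. Masoller, *Delay-induced synchronization phenomena in an array of globally coupled logistic maps*, arXiv:nlin/0212037.

[7] C. Anteneodo, J. C. González-Avella, and R. O. Vallejos, *From synchronous to one-time delayed dynamics in coupled maps*, arXiv:1802.10539.

[8] F. M. Atay and Ö. Karabacak, SIAM J. Appl. Dyn. Syst. **5**, 508 (2006).

[9] V. Flunkert, S. Yanchuk, T. Dahms, and E. Schöll, Phys. Rev. Lett. **105**, 254101 (2010).

[10] A. E. D. Barioni, A. N. Montanari, and A. E. Motter, arXiv:2608.10076; M. R. Nelson and J. J. Crofts, arXiv:2610.35638.

[11] L. Lücken, J. P. Pade, K. Knauer, and S. Yanchuk, EPL **103**, 10006 (2013).

[12] F. Harary, Michigan Math. J. **2**, 143 (1953).

[13] S. Heiligenthal *et al.*, Phys. Rev. Lett. **107**, 234102 (2011).

[14] L. Bunimovich and B. Webb, arXiv:1207.5815; D. Reber and B. Webb, arXiv:1906.04000.
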